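# On asymptotic normality of sequential quasi-Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference with particle filters rests on a central limit theorem, and to our knowledge none is available for sequential quasi-Monte Carlo. We determine the limit laws of this algorithm with scrambled Sobol' points, for smooth models on a cube and any fixed time horizon. The answer depends on the state dimension $d$. For $d=1$ the error is asymptotically normal on the scale $N^{-3/2}(\log N)^{1/2}$, with an explicit variance. For $d\ge2$ the error on the scale $N^{-1/2-1/d}$ is asymptotically a scale mixture of normal laws, and under a generic condition no normalization makes it normal. Each step resembles a weighted U-statistic whose kernel is built from an empirical measure. The results also cover Array-RQMC.

## 1 Introduction

The object of this paper is the particle estimator

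$$\gamma_T^N(\varphi)=\Big\{\prod_{t=0}^{T-1}\frac1N\sum_{n}G_t(x_t^n)\Big\}\frac1N\sum_{n}G_T(x_T^n)\varphi(x_T^n)\tag{1.1}$$

of $\gamma_T(\varphi)=\mathbb E\{\varphi(X_T)\prod_{t=0}^TG_t(X_t)\}$. Here $(X_t)$ is a Markov chain in dimension $d$, the $G_t$ are positive functions, and the $N$ particles $x_t^n$ are generated by sequential quasi-Monte Carlo (SQMC; Gerber and Chopin, 2015). At each step SQMC sorts the particles along the Hilbert curve. It then uses one scrambled net both to select ancestors and to move them.

The motivation comes from state space models, where $\gamma_T(1)$ is the likelihood and $\gamma_T(\varphi)/\gamma_T(1)$ is a filtering expectation. When $G_t\equiv1$, the algorithm is the Array-RQMC method of L'Ecuyer, Lécot and Tuffin (2008) with the Hilbert sort. In either use, an error bar requires the distribution of (1.1).

For ordinary particle filters this distribution is well understood: the error is asymptotically normal at rate $N^{-1/2}$ (Del Moral and Guionnet, 1999; Chopin, 2004). Gerber, Chopin and Whiteley (2019) extended this to Hilbert-ordered resampling, and Flenghi and Jourdain (2023) treated stratified resampling. In all these results the particles move independently.

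For SQMC the literature gives bounds on the size of the error. Gerber and Chopin (2015) proved that the mean squared error is $o(N^{-1})$. Li, Wang, Deng and Liu (2022) obtained a polynomial improvement for a specially chosen point set. Du, Dick, Pan and Zhu (2026) obtained fixed-horizon rates for Array-RQMC versions of Metropolis–Hastings. We know of no limit law for SQMC in any dimension.

We answer the question of asymptotic normality, positively for $d=1$ and negatively for $d\ge2$. In the second case we also identify what replaces the normal law.

Our setting resembles that of Han and Qian (2018). They analyze weighted U-statistics of independent, non-identically distributed variables through an index-dependent Hoeffding decomposition, controlling its terms by counting overlapping indices. They also show that a term which is negligible under the true laws need not remain so under the empirical measure. One step of SQMC has a similar structure. The independent variables are the scrambling bits, the net supplies the weights, and the kernel involves the empirical measure of the previous particles. For $d=1$ we show that the true measure can be substituted in the kernel. For $d\ge2$ the fine structure of the empirical measure enters the leading term.

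### 1.1 Other related work

The multiresolution variance formula for scrambled nets is due to Owen (1997, 1998). Loh (2003) proved asymptotic normality for a fixed smooth integrand and a $(0,m,s)$-net, and Basu and Mukherjee (2017) extended this to other domains. He and Zhu (2019) proved normality for stratified sampling along the Hilbert curve. These results do not apply directly to SQMC, whose integrand is random, discontinuous and dependent on $N$. Owen (2025) surveys error estimation for quasi-Monte Carlo and points to a role for symmetric non-Gaussian limits.

Two further ideas are borrowed. The use of the Hölder continuity of the Hilbert curve follows He and Owen (2016) and Li et al. (2022). The averaging of fractional parts of cumulative weights appears, for independent particles, in Flenghi and Jourdain (2023).

### 1.2 Notation

Throughout, $N=2^m$ and $m\to\infty$. Constants $c,C>0$ do not depend on $m$. We write $\epsilon_L$ for a quantity, free of $m$, that tends to zero as $L\to\infty$. Lebesgue measure is $|\cdot|$, and $\|\cdot\|$ is the $L^2$ norm on a unit cube.

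A *cell of level $l$* is a dyadic interval of length $2^{-l}$. The operator $E_l$ averages over these cells, and $D_l=E_l-E_{l-1}$ with $E_{-1}=0$. For functions of $(u,v_1,\dots,v_d)$, a superscript $j\in\{0,\dots,d\}$ indicates the coordinate acted on, with $j=0$ for $u$. For $k=(k_0,\dots,k_d)$ put $\Delta_k=\prod_jD^j_{k_j}$ and $|k|=\sum_jk_j$.

The Hilbert curve $H:[0,1]\to[0,1]^d$ satisfies $|H(z)-H(z')|\le C|z-z'|^{1/d}$ and has a Borel right inverse $h$. Both maps preserve Lebesgue measure. For $d=1$ both are the identity.

### 1.3 Structure of the paper

Section 2 states the limit theorems. Section 3 applies them to filtering, confidence intervals and an Array-RQMC example, and Section 4 discusses their scope. The proofs are in the three appendices.

## 2 Main results

A $(\tau,m,s)$-net in base 2 is a family of $N$ points in $[0,1)^s$ with exactly $2^\tau$ points in each dyadic box of volume $2^{\tau-m}$. It is *digital* if the binary digits $a_{njl}$ (point $n$, coordinate $j$, position $l$) are linear functions of $n\in\mathbb F_2^m$.

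The nested uniform scramble attaches an independent fair bit to each coordinate $j$ and each finite binary word. It adds to $a_{njl}$, modulo 2, the bit attached to $(a_{nj1},\dots,a_{nj,l-1})$. We say that this bit has *level* $l$. Every scrambled point is uniform, and the scrambled points again form a net.

**(C1)** The points $(a_n)$ form a digital $(\tau,m,d+1)$-net with $\tau$ fixed, and coordinates 0 and 1 form a $(0,m,2)$-net.

The first $N$ Sobol' points satisfy (C1) in every dimension.

Let $X_0=\Gamma_0(v)$ and $X_t=\Gamma_t(X_{t-1},v)$, with a fresh uniform $v\in[0,1]^d$ at each step. The horizon $T\ge1$ is fixed.

**(C2)** The state space is $[0,1]^d$. The functions $\Gamma_t$, $G_t>0$ and $\varphi$ are $C^\infty$ on their closed domains. The maps $\Gamma_0$ and $\Gamma_t(x,\cdot)$ are diffeomorphisms of $[0,1]^d$.

Under (C2) the transition densities $K_t(x,y)$ are smooth and positive. Write $\eta_t=\gamma_t/\gamma_t(1)$ for the filter and for its density. Write $p_t(y)=\int K_t(x,y)\eta_{t-1}(dx)$, and let $p_0$ be the density of $X_0$.

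At each time $t$, SQMC draws an independent scramble $(u_t^n,v_t^n)$ of the net. It sets $x_0^n=\Gamma_0(v_0^n)$ and

$$x_t^n=\Gamma_t\{q_{t-1}^N(u_t^n),v_t^n\},\qquad q_t^N(u)=H\big(\inf\{z:\eta_t^N(h\le z)>u\}\big).$$

Here $\eta_t^N$ is the probability measure with masses proportional to $G_t(x_t^n)$ at the points $x_t^n$. Let $\mathcal P_t$ be generated by all bits up to time $t$. Let $\mathcal S_t$ be generated by the bits of coordinates $1,\dots,d$ at time $t$.

Define backward in time

$$\psi_T=G_T\varphi,\qquad g_t=\psi_t\circ\Gamma_t,\qquad \psi_{t-1}(x)=G_{t-1}(x)\int g_t(x,v)\,dv .$$

These functions are smooth. Put $Z_N=\gamma_T^N(\varphi)-\gamma_T(\varphi)$.

**Theorem 2.1 (Asymptotic normality for $d=1$).** *Assume (C1), (C2) and $d=1$. Then $N^{3/2}(\log_2N)^{-1/2}Z_N$ converges in distribution to $N(0,\sigma^2)$, where*

$$\sigma^2=\frac7{192}\sum_{t=1}^T\gamma_{t-1}(1)^2\int_0^1\!\!\int_0^1\frac{\{\partial_x\partial_vg_t(x,v)\}^2}{\eta_{t-1}(x)}\,dx\,dv .$$

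All our proofs start from the decomposition below. Let $Q_tf=N^{-1}\sum_nf(u_t^n,v_t^n)$. For $l\ge1$, set $\kappa_l^j(n,n')=0$ if $a_n$ and $a_{n'}$ differ in the first $l-1$ digits of coordinate $j$. Otherwise set $\kappa_l^j(n,n')=(-1)^{a_{njl}+a_{n'jl}}$. Put $\kappa_0^j=1$. These overlap weights depend only on $n\oplus n'$.

**Lemma 2.1 (Hoeffding decomposition of the error).**

*(i) Put $f_0^N=g_0$, $f_t^N(u,v)=g_t\{q_{t-1}^N(u),v\}$ and $e_t=Q_tf_t^N-\int f_t^N$. Then*

$$Z_N=e_0+\sum_{t=1}^T\gamma_{t-1}^N(1)\,e_t .\tag{2.1}$$

*(ii) Let $y_n$ be coordinate $j$ of the $n$th scrambled point. If $\max(l,l')>\ell\ge0$, then for $\phi,\phi'\in L^2[0,1]$,*

$$\mathbb E\{D_l\phi(y_n)D_{l'}\phi'(y_{n'})\mid\text{levels}\le\ell\}=1_{l=l'}\,\kappa_l^j(n,n')\,E_\ell(D_l\phi\,D_l\phi')(y_n).\tag{2.2}$$

*(iii) For a fixed $f\in L^2$,*

$$Q_tf-\int f=\sum_{|k|>m-\tau}Q_t\Delta_kf,\qquad \operatorname{Var}Q_tf=\frac1N\sum_{k\ne0}\rho_k\|\Delta_kf\|^2 .\tag{2.3}$$

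*Here $\rho_k=\sum_{n'}\prod_j\kappa^j_{k_j}(n,n')$ lies in $[0,2^{\tau+d}]$ and vanishes when $0<|k|\le m-\tau$.*

Part (i) is the usual telescoping identity for particle systems (Del Moral, 2004), and part (iii) is Owen's formula. The conditional form (ii) lets us hold part of the scramble fixed.

We now turn to $d\ge2$, where one more condition is used. It is void for $T=1$.

**(C3)** For $1\le t\le T-1$, the matrix $\partial_x\Gamma_t$ is invertible almost everywhere, and $G_t$ is either constant or has level sets of measure zero.

The requirement on $G_t$ holds for every real-analytic function. With $\nabla$ the gradient in $x$, define

$$A_{t,l}(x)=\frac1N\sum_{n,n'}\kappa_l^0(n,n')\nabla g_t(x,v_t^n)\nabla g_t(x,v_t^{n'})^\top .$$

For a matrix-valued function $B$, define

$$\mathcal E_{t,l}(B)=N^{2/d}\int_0^1D_lq_t^N(u)^\top B\{q_t^N(u)\}\,D_lq_t^N(u)\,du .$$

Finally put

$$U_t=\sum_{l\ge1}\mathcal E_{t-1,l}(A_{t,l}),\qquad V_N=\gamma_0(1)^2U_1+\sum_{t=2}^T\gamma_{t-1}(1)^2\,\mathbb E(U_t\mid\mathcal S_t).$$

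The $T$ summands of $V_N$ are nonnegative and independent. They are measurable with respect to $\mathcal G=\sigma(\mathcal P_0,\mathcal S_1,\dots,\mathcal S_T)$.

**Theorem 2.2 (Mixed normality for $d\ge2$).** *Assume (C1)–(C3) and $d\ge2$. Then $(V_N)$ is uniformly integrable, and for every real $\theta$,*

$$\mathbb E\,\Big|\mathbb E\big\{\exp(\mathrm i\theta N^{1/2+1/d}Z_N)\mid\mathcal G\big\}-\exp(-\theta^2V_N/2)\Big|\to0 .$$

*In particular, along any subsequence on which $V_N$ converges in law to $V$, the variable $N^{1/2+1/d}Z_N$ converges in law to $V^{1/2}Z$, with $Z$ standard normal and independent of $V$.*

The next theorem shows that the mixture does not collapse to a normal law.

**Theorem 2.3 (Failure of asymptotic normality for $d\ge2$).** *In the setting of Theorem 2.2, suppose that for some $t\in\{1,\dots,T\}$,*

$$\dot g(x,v_1):=\int\partial_{v_1}\nabla g_t(x,v)\,dv_2\cdots dv_d\quad\text{is not identically zero.}\tag{2.4}$$

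*Then $\liminf\mathbb E|V_N-\mathbb EV_N|>0$. Consequently there are no constants $b_N$ and $s_N>0$ for which $(Z_N-b_N)/s_N$ converges in law to $N(0,1)$, even along a subsequence.*

**Remark 2.1.** Condition (2.4) says that the ancestor interacts with the first innovation coordinate. For $d=1$ it is exactly the condition $\sigma^2>0$. The same interaction therefore gives a normal limit in dimension one and excludes it in higher dimensions.

**Remark 2.2.** The mechanism is visible at level $l=m$. The net pairs its points by their first $m-1$ digits in $u$. The matrix $A_{t,m}$ is half the average of $(\nabla g_t(x,v)-\nabla g_t(x,v'))^{\otimes2}$ over these pairs. The rule that matches $v$ with $v'$ is set by the scramble and is the same for all pairs, so it does not average out. For $d\ge2$ a bounded number of levels carries almost all the variance, and this randomness survives. For $d=1$ about $m$ levels share the variance equally.

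## 3 Application

### 3.1 Filtering and confidence intervals

We have $\gamma_T^N(1)\to\gamma_T(1)$ in probability by Lemma C.1. Slutsky's theorem and the delta method then give the following.

**Corollary 3.1 (Filter and log-likelihood).** *Theorems 2.1–2.3 hold for $\eta_T^N(\varphi)-\eta_T(\varphi)$ in place of $Z_N$, if the $g_t$ are computed from $\{\varphi-\eta_T(\varphi)\}/\gamma_T(1)$. They hold for $\log\gamma_T^N(1)-\log\gamma_T(1)$ if the $g_t$ are computed from the constant function $1/\gamma_T(1)$.*

In practice one runs the algorithm a fixed number $R\ge2$ of times and reports Student's interval of nominal level $1-\alpha$.

**Corollary 3.2 (Replicated runs).** *Under Theorem 2.1 with $\sigma^2>0$, the coverage of this interval tends to $1-\alpha$. Under Theorem 2.2, if $V_N$ is bounded away from zero in probability and $\alpha\le0.08$, the lower limit of the coverage is at least $1-\alpha$.*

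The first claim follows from the continuous mapping theorem. For the second, pass to a subsequential limit and condition on the $R$ variances. The two-sided $t$-test of level $\alpha\le0.08$ is conservative for independent centered normal variables with arbitrary positive variances (Bakirov and Székely, 2006).

### 3.2 An Array-RQMC example

Take $G_t\equiv1$, $\Gamma_0(v)=v$ and $\varphi(x)=x_1$. Let the $j$th component of $\Gamma_t$ be $v_j+\lambda x_jv_j(1-v_j)$, with $0<|\lambda|<1$. Conditions (C2) and (C3) hold, and $\partial_{v_1}\partial_{x_1}g_t=\lambda(\lambda/6)^{T-t}(1-2v_1)$.

For $d=1$ the limit is normal, with

$$\sigma^2=\frac{7\lambda^2}{576}\sum_{t=1}^T(\lambda/6)^{2(T-t)}\int_0^1\frac{dx}{\eta_{t-1}(x)} .$$

For every $d\ge2$ and $T\ge1$ the error is not asymptotically normal, although the quantity being estimated is the same in all dimensions.

## 4 Discussion

For $d\ge2$ the law of $V_N$ depends on $m$ through the net and the Hilbert curve. This is why Theorem 2.2 is stated as an approximation, and we do not claim convergence along the full sequence.

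The results concern a compact state space, potentials that depend on the current state only, nested uniform scrambling, and a fixed horizon. On an unbounded space the extreme particles may affect the rate. That case, and horizons growing with $N$, are not treated here.

## A Proofs of main results

Lemmas stated in this appendix are proved in Appendix B, and auxiliary results are collected in Appendix C. We use repeatedly that a smooth $\phi$ satisfies $\|\Delta_k\phi\|_\infty\le C2^{-|k|}$, by one integration in each active coordinate. With (2.3) this gives $\mathbb Ee_0^2\le Cm^{d-1}N^{-3}$, which is negligible in both regimes.

### A.1 Proof of Lemma 2.1

For (i), put $M_t=\gamma^N_{t-1}(1)Q_tf_t^N$, with $\gamma_{-1}^N(1)=1$. Then $M_T=\gamma_T^N(\varphi)$ and $\int f_0^N=\gamma_T(\varphi)$. The map $q_{t-1}^N$ sends Lebesgue measure to $\eta_{t-1}^N$, so $M_{t-1}=\gamma_{t-1}^N(1)\int f_t^N$. Summing the increments gives (2.1).

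For (ii), note that $D_l\phi(y_n)$ depends on $l$ bits and changes sign with the last of them. If $l>l'$, the second factor does not depend on that bit, so the mean is zero. The same holds if $l=l'$ and $\kappa_l^j(n,n')=0$. Otherwise $D_l\phi'(y_{n'})=\kappa_l^j(n,n')D_l\phi'(y_n)$, and $y_n$ is conditionally uniform on its cell of level $\ell$.

For (iii), the function $\Delta_kf$ is constant on boxes of volume $2^{-|k|}$. Hence $Q_t\Delta_kf=0$ for $0<|k|\le m-\tau$. The variance formula follows from (2.2) with $\ell=0$ in each coordinate, and it shows that $\rho_k\ge0$. For $|k|>m-\tau$, the indices $n'$ that contribute to $\rho_k$ lie in one box of volume at most $2^{\tau+d-m}$. ∎

### A.2 Proof of Theorem 2.1

Here $\tau=0$. Fix $t\ge1$, and let $F$ be the distribution function of $\eta_{t-1}$. Put $f_t(u,v)=g_t\{F^{-1}(u),v\}$, and extend it smoothly to $u\in\mathbb R$. With $\varepsilon(u)=F\{q_{t-1}^N(u)\}-u$, the difference between the empirical and the true kernel is

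$$R(u,v)=f_t^N(u,v)-f_t(u,v)=f_t\{u+\varepsilon(u),v\}-f_t(u,v).$$

**Lemma A.1.** *Let $b_l=4^l\,\mathbb E\|\varepsilon-E_l\varepsilon\|^2$. Then $\mathbb E\|\varepsilon\|^2\to0$, $\max_{l\le m}b_l\le C$, and $\limsup_m\max_{l\le m-L}b_l\le\epsilon_L$.*

If $u$ and $u'$ lie in one cell of level $l$, then

$$|R(u,v)-R(u',v)|\le C|\varepsilon(u)-\varepsilon(u')|+C2^{-l}|\varepsilon(u')| .$$

The same bound holds for $\partial_vR$. Therefore

$$\mathbb E\|R-E_l^0R\|^2+\mathbb E\|\partial_vR-E_l^0\partial_vR\|^2\le C4^{-l}(b_l+\mathbb E\|\varepsilon\|^2).$$

Apply (2.3) given $\mathcal P_{t-1}$, together with the inequality $\|D_k^1\phi\|\le C2^{-k}\|\partial_v\phi\|$ for $k\ge1$. The terms with $k_0>m$ are bounded together by $\|R-E_m^0R\|^2$. We obtain

$$\mathbb E\Big(Q_tR-\int R\Big)^2\le\frac CN\Big\{4^{-m}+\sum_{l=0}^m4^{-(m-l)}4^{-l}(b_l+\mathbb E\|\varepsilon\|^2)\Big\}=o(mN^{-3}).$$

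By (2.1) and Lemma C.1(ii), it remains to study $\sum_t\gamma_{t-1}(1)(Q_tf_t-\int f_t)$. Its terms are independent.

Suppose $k_0,k_1\ge1$. If $|k|=m+1$, exactly one index $n'\ne n$ contributes to $\rho_k$, and both of its signs are negative. Thus $\rho_k=2$. If $|k|\ge m+2$, then $\rho_k=1$. By Taylor's formula,

$$4^{|k|}\|\Delta_kf_t\|^2\to\tfrac1{16}\|\partial_u\partial_vf_t\|^2\qquad\text{as }k_0,k_1\to\infty,$$

and the left side is bounded for all $k$. Since $\frac24+\sum_{i\ge2}4^{-i}=\frac7{12}$, it follows that

$$m^{-1}N^3\operatorname{Var}Q_tf_t\to\tfrac7{192}\|\partial_u\partial_vf_t\|^2 .$$

A term with limit zero is negligible, and Lemma C.3 applies to each of the others. The substitution $u=F(x)$ gives the formula for $\sigma^2$. ∎

### A.3 Proof of Theorem 2.2

Lemma C.1(iii) and Hölder's inequality give, for $d\ge2$ and all $l\ge0$,

$$\|q_t^N-E_lq_t^N\|^2\le C2^{-2l/d},\qquad|\mathcal E_{t,l}(B)|\le C2^{2(m-l)/d}\|B\|_\infty .\tag{A.1}$$

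Group the points by their first $l-1$ digits in coordinate 0. Then

$$A_{t,l}(x)=\frac1N\sum_{\text{groups}}\Big\{\sum_{n\in\text{group}}(-1)^{a_{n0l}}\nabla g_t(x,v_t^n)\Big\}^{\otimes2}.\tag{A.2}$$

So $A_{t,l}$ is positive semidefinite. Its supremum and its Lipschitz constant are at most $C2^{(m-l)_+}$. By (2.2), with $k$ ranging over indices for the $v$-coordinates,

$$\mathbb E\operatorname{tr}A_{t,l}(x)=\sum_k\rho_{(l,k)}\|\Delta_k\nabla g_t(x,\cdot)\|^2\le C\sum_{|k|>m-\tau-l}4^{-|k|}.\tag{A.3}$$

For $l=m-j<m$ the right side is at most $Cj^{d-1}4^{-j}$, and it is always bounded. The function $A_{t,l}$ is independent of $\mathcal P_{t-1}$, and $2/d\le1$. Hence

$$\mathbb E\sum_{|l-m|>L}\mathcal E_{t-1,l}(A_{t,l})\le\epsilon_L,\qquad\sum_{|l-m|\le L}\mathcal E_{t-1,l}(A_{t,l})\le C_L .\tag{A.4}$$

This proves that $U_t$ and $V_N$ are uniformly integrable.

The next two lemmas describe a single step and the particles that it produces.

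**Lemma A.2.** *For $t\ge1$, the variable $Y_t=N^{1/2+1/d}e_t$ is bounded in $L^2$, and*

$$\mathbb E(e^{\mathrm i\theta Y_t}\mid\mathcal P_{t-1},\mathcal S_t)-e^{-\theta^2U_t/2}\to0\quad\text{in }L^1 .$$

**Lemma A.3.** *For $1\le t\le T-1$, each fixed integer $j$ and each continuous $B$,*

$$\mathcal E_{t,m+j}(B)-\mathbb E\,\mathcal E_{t,m+j}(B)\to0\quad\text{in }L^1 .$$

For $|l-m|\le L$, the functions $A_{t,l}$ lie in a fixed compact set of continuous functions. By (A.1), Lemma A.3 holds uniformly on that set. Since $A_{t,l}$ is independent of $\mathcal P_{t-1}$, (A.4) now gives

$$U_t-\mathbb E(U_t\mid\mathcal S_t)\to0\quad\text{in }L^1\qquad(t\ge2).$$

Let $V_{N,t}$ be the $t$th summand of $V_N$. The later $\sigma$-fields $\mathcal S_{t'}$ are independent of $\mathcal P_t$, so Lemma A.2 yields

$$\mathbb E\big(e^{\mathrm i\theta\gamma_{t-1}(1)Y_t}\mid\mathcal P_{t-1},\mathcal G\big)-e^{-\theta^2V_{N,t}/2}\to0\quad\text{in }L^1 .$$

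Each $V_{N,t}$ is $\mathcal G$-measurable. Apply this display for $t=T,\dots,1$ in turn. The theorem follows because $N^{1/2+1/d}Z_N=\sum_t\gamma_{t-1}(1)Y_t+o_P(1)$. ∎

### A.4 Proof of Theorem 2.3

Fix $t$ as in (2.4), and write $g=g_t$ and $\mathcal E_l=\mathcal E_{t-1,l}$. Let $\mathcal T_p$ be generated by the first $p$ levels of coordinate 1 at time $t$. We show that one increment of the martingale $\mathbb E(V_N\mid\mathcal T_p)$ stays away from zero with probability bounded below.

*Step 1: the increment.* For vector fields $\phi$ and $\phi'$, define $A_l[\phi,\phi']$ as $A_{t,l}$ with the two gradients replaced by $\phi$ and $\phi'$. Put

$$\mathcal V(\phi,\phi')=\sum_l\mathbb E\{\mathcal E_l(A_l[\phi,\phi'])\mid\mathcal S_t\}.$$

This is a symmetric positive semidefinite form, with nonrandom coefficients, in the functions $\phi(\cdot,v_t^n)$. Up to an additive constant, $\mathbb E(V_N\mid\mathcal T_p)$ equals $\gamma_{t-1}(1)^2\,\mathbb E\{\mathcal V(\nabla g,\nabla g)\mid\mathcal T_p\}$.

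Write $\nabla g=\phi_-+\phi_p+\phi_+$, where $\phi_-=E^1_{p-1}\nabla g$ and $\phi_p=D_p^1\nabla g$. Apply (2.2) in each $v$-coordinate. For $p\le m$ this gives three facts.

- The cross terms with $\phi_+$ have mean zero given $\mathcal T_p$, and $\mathcal V(\phi_-,\phi_p)$ has mean zero given $\mathcal T_{p-1}$.
- Both $\mathbb E\{\mathcal V(\phi_+,\phi_+)\mid\mathcal T_p\}$ and $\mathbb E\{\mathcal V(\phi_p,\phi_p)\mid\mathcal T_{p-1}\}$ are nonrandom. Indeed, the overlap weights depend only on $n\oplus n'$, and the net integrates functions of $p$ digits of $v_1$ exactly.
- The variable $\mathbb E\{\mathcal V(\phi_-,\phi_-)\mid\mathcal T_p\}$ is $\mathcal T_{p-1}$-measurable.

So the $p$th increment is $\gamma_{t-1}(1)^2M_p$, where

$$M_p=2\,\mathbb E\{\mathcal V(\phi_-,\phi_p)\mid\mathcal T_p\}+\mathbb E\{\mathcal V(\phi_p,\phi_p)\mid\mathcal T_p\}-\mathbb E\,\mathcal V(\phi_p,\phi_p).\tag{A.5}$$

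By (A.1) and the calculation in (A.3), restricted to $k_1=p$,

$$\mathbb E\,\mathcal V(\phi_p,\phi_p)\le C\sum_{k:\,k_1=p}4^{-|k|}2^{2|k|/d}\le C4^{-p}2^{2p/d}.\tag{A.6}$$

Flipping all bits of level $p$ changes the sign of the first term in (A.5) and leaves the second unchanged. By Jensen's inequality, the second term is at least $\mathcal V(\bar\phi_p,\bar\phi_p)$, where $\bar\phi_p=\int\phi_p\,dv_2\cdots dv_d$.

*Step 2: a favorable choice of bits.* By (2.4) there is a dyadic step function $\varsigma$ with values $\pm1$ such that

$$b(x)=\int_0^1\varsigma(v_1)\dot g(x,v_1)\,dv_1\not\equiv0 .$$

Let $\alpha$ be the word formed by the first $p-1$ digits of $v_1$, identified with its cell. Then $\bar\phi_p$ equals $\beta_\alpha(x)$ or $-\beta_\alpha(x)$ according as the $p$th digit is 0 or 1. By Taylor's formula,

$$b_p:=-4\sum_\alpha\varsigma(\alpha)\beta_\alpha\to b\quad\text{uniformly as }p\to\infty .$$

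Take $l=m-p+1$ in (A.2). By (C1), each group has $2^p$ points, one for each value of the first $p$ digits of coordinate 1. The groups are the cosets of a subspace. So within a group, $a_{n0l}$ is a linear form in these $p$ digits plus a constant, and the linear form is the same for all groups.

The coefficient of the $p$th digit in this form is 1. Otherwise two points would share $m-p+1$ digits in coordinate 0 and $p-1$ digits in coordinate 1, contradicting (C1). Hence

$$a_{n0l}=a_{n1p}+\pi(\alpha)+\text{constant},$$

where $\pi$ is a linear form in the first $p-1$ digits.

Set the bits of levels below $p$ to zero. Choose the bit at each word $\alpha$ of length $p-1$ so that $(-1)^{\text{bit}}=\varsigma(\alpha)(-1)^{\pi(\alpha)}$. Every inner sum in (A.2), formed with $\bar\phi_p$, is then $\pm b_p/2$. Thus

$$A_l[\bar\phi_p,\bar\phi_p]=2^{-p-2}b_pb_p^\top .$$

For this choice of bits or for its flip at level $p$, (A.5) and (A.6) give

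$$M_p\ge2^{-p-2}\,\mathbb E\,\mathcal E_{m-p+1}(b_pb_p^\top)-C4^{-p}2^{2p/d}.\tag{A.7}$$

*Step 3: conclusion.* We need a lower bound to match (A.1).

**Lemma A.4.** *Let $b\not\equiv0$ be a Lipschitz vector field. There is $c>0$ such that, for all large $P$,*

$$\liminf_m\sum_{l>m-P}\mathbb E\,\mathcal E_l(bb^\top)\ge c\,2^{2P/d}.$$

By (A.1), the levels $l>m-P+r$ contribute at most $C2^{2(P-r)/d}$. Fix $r$ large. For all large $P$, and then all large $m$, some $p\in(P-r,P]$ satisfies

$$\mathbb E\,\mathcal E_{m-p+1}(bb^\top)\ge c'2^{2p/d},$$

with $c'$ independent of $P$. By (A.1), replacing $b$ with $b_p$ loses at most half of this bound when $P$ is large.

For a fixed large $P$, the right side of (A.7) is therefore bounded below by a positive constant. The favorable choice of bits has probability at least $2^{-2^P}$. Hence

$$2\,\mathbb E|V_N-\mathbb EV_N|\ge\gamma_{t-1}(1)^2\,\mathbb E|M_p|\ge c .$$

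By uniform integrability, every subsequential limit $V$ of $V_N$ is nonconstant. By uniqueness of Laplace transforms, the characteristic function $\mathbb Ee^{-\theta^2V/2}$ is then not Gaussian. The last claim follows from Theorem 2.2 and the convergence of types theorem. ∎

## B Proofs of the supporting lemmas

### B.1 Proof of Lemma A.1

Let $\nu$ be the image of $\eta_{t-1}^N$ under $F$. Its quantile function is $u+\varepsilon(u)$. By Lemma C.1(ii), $\sup|\varepsilon|\to0$ in probability, which proves the first claim.

Fix $l\le m$ and put $r=2^{-l}$. For a cell $I$ of level $l$, let $I^*$ be the convex hull of its image under the quantile function. The interiors of these hulls are disjoint, and each has $\nu$-mass at most $r$.

Lemmas C.1(i) and C.2 give, for every interval $J$ with $N|J|\ge1$,

$$\mathbb P\{\nu(J)\le c|J|\}\le C(N|J|)^{-2}.$$

Suppose $|I^*|>Mr$ with $M$ large. Then the interior of $I^*$ contains a dyadic interval $J$ with $|J|\ge|I^*|/4$ and $\nu(J)\le r\le c|J|$. Summing over dyadic lengths $s$,

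$$\mathbb E\sum_I|I^*|^2\,1\{|I^*|>Mr\}\le C\sum_{s\ge Mr/4}s^2\,s^{-1}(Ns)^{-2}\le Cr/M .\tag{B.1}$$

The oscillation of $\varepsilon$ on $I$ is at most $|I^*|+r$, so $b_l\le C$.

Next fix a small dyadic $\delta$, and let $m-l\to\infty$. For cells $J$ of length $\delta r$, we claim that $\nu(J)/|J|\to1$ in $L^1$, uniformly in $J$. Indeed, by (2.3) the average $N^{-1}\sum_n(G_{t-1}1_{F^{-1}J})(x_{t-1}^n)$ has conditional variance $O(|J|/N)$. Lemma C.1 identifies its conditional mean and the normalizing constant.

Call $J$ *irregular* if $|\nu(J)-|J||>\delta|J|$. Call $I$ *bad* if $I^*$ meets an irregular $J$. A given $J$ meets at most $\nu(J)/r+2$ hulls, so the expected number of bad cells is $o(1/r)$.

Suppose $I$ is not bad, and take $u<u'$ in $I$. The interval between their quantiles has $\nu$-mass at least $u'-u$, while its interior has mass at most $u'-u$. Comparing with the cells $J$ gives $|\varepsilon(u)-\varepsilon(u')|\le C\delta r$. Together with (B.1), this yields

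$$b_l\le C\delta^2+M^2o(1)+C/M .$$

Let $\delta\to0$ and $M\to\infty$. ∎

### B.2 Proof of Lemma A.2

Drop the time index, and write $q=q_{t-1}^N$ and $f=f_t^N$. For a multi-index $k$ of the $v$-coordinates, $\Delta_kg$ is $C2^{-|k|}$-Lipschitz in $x$. So (A.1) gives

$$\|D_l^0\Delta_kf\|^2\le C4^{-|k|}2^{-2l/d}\qquad(l\ge0).$$

By (2.3), $Y_t$ is bounded in $L^2$. As in (A.4), the levels with $|l-m|>L$ contribute at most $\epsilon_L$ to its second moment.

*Linearization.* Put $\ell=m-L-1$ and $\bar q=E_\ell q$, and define

$$f_L(u,v)=\sum_{|l-m|\le L}\nabla g\{\bar q(u),v\}^\top D_lq(u).$$

Let $o_\ell$ be the largest diameter of $q(I)$ over cells $I$ of level $\ell$. It tends to zero in probability by Lemma C.1(iii). Taylor expansion around $\bar q$ gives

$$\Big\|\sum_{|l-m|\le L}D_l^0f-f_L\Big\|^2\le C2^{-\ell}\sum_I\{\operatorname{diam}q(I)\}^4\le C_L\,o_\ell^2N^{-2/d}.$$

By (2.3), we may therefore replace $Y_t$ with $Y'=N^{1/2+1/d}Qf_L$ and let $L\to\infty$ at the end.

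*Independent summands.* Fix an integer $J\ge1$ and put $\ell'=\ell-\tau-dJ$. Condition on $\mathcal P_{t-1}$, on $\mathcal S_t$, and on the first $\ell'$ levels of coordinate 0. Points with different first $\ell'$ digits in that coordinate use disjoint sets of the remaining bits.

Thus $Y'$ is a sum of independent centered variables, in general not identically distributed. Each is bounded by $C_{L,J}N^{1/d-1/2}o_\ell$, which tends to zero in probability because $d\ge2$. By (2.2), the conditional variance of $Y'$ is $N^{-1}\sum_n(E_{\ell'}\Psi_n)(u^n)$, where

$$\Psi_n=N^{2/d}\sum_{|l-m|\le L}\sum_{\delta\in\mathbb F_2^m}\kappa_l^0(0,\delta)\,\{\nabla g(\bar q,v^n)^\top D_lq\}\{\nabla g(\bar q,v^{n\oplus\delta})^\top D_lq\}.$$

At most $2^{L+1}$ values of $\delta$ contribute.

*The conditional variance.* Classify the points by the first $J$ digits of each of their $v$-coordinates. If $n$ and $n'$ are in the same class, then so are $n\oplus\delta$ and $n'\oplus\delta$. In that case

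$$|\Psi_n-\Psi_{n'}|\le C_L2^{-J}N^{2/d}\sum_{|l-m|\le L}|D_lq|^2 .$$

Since $\ell'+dJ\le m-\tau$, every $u$-cell of level $\ell'$ contains equally many points of each class. Using (A.1), the conditional variance therefore equals

$$\frac1N\sum_n\int_0^1\Psi_n+O(C_L2^{-J})=\sum_{|l-m|\le L}\mathcal E_{t-1,l}(A_{t,l})+O(C_Lo_\ell)+O(C_L2^{-J}).$$

Apply Lindeberg's theorem conditionally. Then let $m$, $J$ and $L$ tend to infinity in that order, using (A.4). ∎

### B.3 Proof of Lemma A.3

We first show that new particles are locally Poisson along the Hilbert curve.

**Lemma B.1.** *Let $1\le t\le T-1$. For almost every $\zeta\in(0,1)$, the point process $\Pi_N$ with points $N\{h(x_t^n)-\zeta\}$ converges in law to a Poisson process on $\mathbb R$ with intensity $p_t\{H(\zeta)\}$.*

*Proof.* Put $y=H(\zeta)$ and $q=q_{t-1}^N$, and define $v(x)$ by $\Gamma_t\{x,v(x)\}=y$. By (C3) and Fubini's theorem, we may assume that $\partial_x\Gamma_t\{x,v(x)\}$ is invertible for almost every $x$.

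Let $W$ be a finite union of bounded intervals, and put

$$\chi(u,v)=1\big\{N[h\{\Gamma_t(q(u),v)\}-\zeta]\in W\big\}.$$

Then $\Pi_N(W)=NQ_t\chi$. The support of $\chi(u,\cdot)$ lies within distance $CN^{-1/d}$ of $v\{q(u)\}$. By Lemma C.1, $N\int\chi$ is bounded and tends in probability to $\mu=p_t(y)|W|$. By Lemma C.4, it remains to prove that $\mathbb P\{\Pi_N(W)=0\}\to e^{-\mu}$.

Put $\ell=m-L$ and $\bar\chi=E_\ell^0\chi$. We claim that

$$\limsup_m\mathbb E\,N\|\bar\chi\|^2\le\epsilon_L .\tag{B.2}$$

Let $O_M$ be the open set of $x$ where the least singular value of $\partial_x\Gamma_t\{x,v(x)\}$ exceeds $1/M$. Let $o_\ell$ be as in Section B.2. Suppose that $q(u)\in O_M$, that $o_\ell\le c/M$, and that $u'$ lies in the level-$\ell$ cell of $u$. For large $N$, the condition $\chi(u,v)\chi(u',v)\ne0$ then forces $|q(u)-q(u')|\le CMN^{-1/d}$. Since $\int\chi(u,v)\,dv\le C/N$,

$$N\|\bar\chi\|^2\le C\Big[\eta_{t-1}^N(O_M^c)+1\{o_\ell>c/M\}+2^\ell(\eta_{t-1}^N)^{\otimes2}\{|x-x'|\le CMN^{-1/d}\}\Big].$$

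Apply Lemma C.1(i) to cubes of side about $N^{-1/d}$. The last term then has mean at most $C_M2^{-L}$. The upper limit of the mean of the first term is at most $\eta_{t-1}(O_M^c)$, which tends to zero as $M\to\infty$. The middle term vanishes in probability. This proves (B.2).

Now condition on $\mathcal P_{t-1}$, on $\mathcal S_t$, and on the first $\ell$ levels of coordinate 0. For a cell $I$ of level $\ell$, put $\xi_I=\sum_{n:\,u^n\in I}\chi(u^n,v^n)$. These variables are conditionally independent, with means $\mu_I=\sum_{n:\,u^n\in I}\bar\chi(u^n,v^n)$. By (2.3), $\sum_I\mu_I=NQ_t\bar\chi$ differs from $N\int\chi$ by a variable with second moment at most $C\,\mathbb EN\|\bar\chi\|^2$.

By (C1), two distinct points $n,n'$ in the same cell differ within the first $L$ digits of coordinate 1. Given the past and all other coordinates of these two points, $v_1^{n'}$ is therefore uniform on an interval of length at least $2^{-L}$. Moreover, $\int\chi\,dv_1$ and $\int\bar\chi\,dv_1$ are at most $CN^{-1/d}$. Summing over at most $2^LN$ pairs gives

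$$\mathbb E\sum_I\xi_I(\xi_I-1)\le C4^LN^{-1/d},\qquad\mathbb E\sum_I\mu_I^2\le\mathbb EN\|\bar\chi\|^2+C4^LN^{-1/d}.$$

The conditional probability that all $\xi_I$ vanish differs from $\exp(-\sum_I\mu_I)$ by at most $\sum_I\mu_I^2$ plus the conditional mean of $\sum_I\xi_I(\xi_I-1)$. Let $m\to\infty$ and then $L\to\infty$. ∎

We now prove Lemma A.3.

*Step 1: a sum of local terms.* Order the particles $x_{(i)}$ at time $t$ by their Hilbert parameters $z_1\le\dots\le z_N$. Set $z_i=0$ for $i<1$ and $z_i=1$ for $i>N$. Let $w_i\in[c,C]$ be $N$ times the normalized weight of $x_{(i)}$, and put $\vartheta_i=w_1+\dots+w_{i-1}$. Then $q_t^N(u)=x_{(i)}$ for $Nu\in[\vartheta_i,\vartheta_i+w_i)$.

On the scale $Nu$, cells of level $m+j-1$ have length $\Lambda=2^{1-j}$. So on the $i$th interval, $D_{m+j}q_t^N$ is a linear combination of the differences $x_{(i+r)}-x_{(i)}$ with $|r|\le R$, for a fixed $R$. Integrating over each interval gives

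$$\mathcal E_{t,m+j}(B)=\frac1N\sum_i\sum_{|r|,|r'|\le R}c_{rr'}(\vartheta_i;w_{i-R},\dots,w_{i+R})\,Y_i^{rr'},$$

where

$$Y_i^{rr'}=N^{2/d}(x_{(i+r)}-x_{(i)})^\top B(x_{(i)})(x_{(i+r')}-x_{(i)}).$$

The coefficients are integrals of products of overlap lengths. They are bounded, continuous, and $\Lambda$-periodic in $\vartheta_i$. Terms whose indices fall outside $\{1,\dots,N\}$ are absent.

*Step 2: truncation.* Put $s_i=N(z_{i+R}-z_{i-R})$. Then $|Y_i^{rr'}|\le Cs_i^{2/d}\le C(1+s_i)$. Multiply $Y_i^{rr'}$ by a continuous cutoff equal to 1 for $s_i\le M$ and to 0 for $s_i\ge2M$.

The intervals $(z_{i-R},z_{i+R})$ overlap at most $2R$ times. When $s_i>M$, at least half of such an interval is covered by grid intervals of length $M/(4N)$ that contain at most $2R$ particles. By Lemma C.1(i) and Chebyshev's inequality, a grid interval has this property with probability at most $C/M$ when $M$ is large. So truncation changes $\mathcal E_{t,m+j}(B)$ by at most $C/M$ in $L^1$. Fix $M$, and keep the notation $Y_i^{rr'}$ for the truncated terms.

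*Step 3: localization.* For $K\ge1$, let $\Phi_N(\zeta)$ be $K^{-1}$ times the sum of the terms $c_{rr'}Y_i^{rr'}$ with $0\le N(z_i-\zeta)<K$. The truncated energy equals $\int_{-K/N}^1\Phi_N(\zeta)\,d\zeta$. By Lemma C.1(i), $\Phi_N(\zeta)$ is bounded in $L^2$, uniformly in $N$, $K$ and $\zeta$. So it suffices to prove, for almost every $\zeta$, that

$$\lim_{K\to\infty}\limsup_m\mathbb E|\Phi_N(\zeta)-\mathbb E\Phi_N(\zeta)|=0 .\tag{B.3}$$

The weights $w_i$ of the particles near $\zeta$ tend in probability to $w=G_t\{H(\zeta)\}/\int G_tp_t$. By (C3), either $w$ is irrational for almost every $\zeta$, or all $w_i$ equal 1. Let $\mathbb T$ be the closure of $w\mathbb Z$ in $\mathbb R/\Lambda\mathbb Z$. In both cases the phase $\vartheta_i$ of the first particle to the right of $\zeta$ lies in $\mathbb T$.

The curves $s\mapsto N^{1/d}\{H(\zeta+s/N)-H(\zeta)\}$ are uniformly Hölder. Pass to a subsequence along which they converge locally uniformly. We may also assume that $\Pi_N$ and the phase converge jointly in law to $(\Pi,\vartheta)$. By Lemma B.1, $\Pi$ is Poisson. Then $\Phi_N(\zeta)$ converges in law to

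$$\sum_{r,r'}\frac1K\sum_{i=0}^{\Pi[0,K)-1}c_{rr'}(\vartheta+iw;w,\dots,w)\,Y_i^{rr'} .\tag{B.4}$$

Here $Y_i^{rr'}$ is now a bounded function of the position of the $i$th point of $\Pi$ and of the points within distance $2M$ of it. We assume nothing about the dependence between $\vartheta$ and $\Pi$.

*Step 4: averaging the phase.* Approximate each $c_{rr'}$ uniformly on $\mathbb T$ by a finite linear combination of characters. A nontrivial character of $\mathbb T$ takes a value $\omega\ne1$ at $w$, and its value at $\vartheta$ is a factor of modulus one. It therefore suffices to prove two bounds, uniformly in the limiting curve:

- $\sum_iY_i^{rr'}$ has variance $O(K)$;
- $\sum_i\omega^iY_i^{rr'}$ has absolute second moment $O(K)$ when $|\omega|=1$ and $\omega\ne1$.

Cut the line into the intervals $J_s=[2Ms,2M(s+1))$. The sum takes the form $\sum_s\omega^{\Pi[0,2Ms)}W_s$. Here $W_s$ has bounded second moment and depends only on the restriction of $\Pi$ to $J_{s-1}\cup J_s\cup J_{s+1}$.

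For $\omega=1$, terms with $s'\ge s+3$ are independent, which gives the first bound. For $\omega\ne1$, the product of term $s'$ with the conjugate of term $s$ contains the independent factor $\omega^{\Pi(J_{s+2}\cup\dots\cup J_{s'-2})}$. The mean of this factor has modulus $\exp\{-c(s'-s-3)(1-\operatorname{Re}\omega)\}$, which gives the second bound.

Thus, for every $\delta>0$, the variable (B.4) is within $C\delta+C_\delta K^{-1/2}$ of a constant in $L^1$. This proves (B.3). ∎

### B.4 Proof of Lemma A.4

Put $q=q_{t-1}^N$, $\ell=m-P$ and $r=2^{-\ell/d}$. Draw $u$ uniformly, and draw $u'$ uniformly from the level-$\ell$ cell of $u$. Set $x=q(u)$ and $x'=q(u')$. By (A.1) and Lemma C.1(iii), we can freeze $b$ on each cell at a cost of $o(1)$. Orthogonality of the $D_l$ then gives

$$\sum_{l>\ell}\mathbb E\,\mathcal E_l(bb^\top)=\tfrac12N^{2/d}\,\mathbb E\{b(x)^\top(x-x')\}^2+o(1).$$

Choose a nonempty open set $O$ on which $|b|\ge c$. Then $\liminf\mathbb P(x\in O)\ge\eta_{t-1}(O)>0$. By Lemma C.1(iii), $\mathbb P(|x-x'|>Mr)\le CM^{-d}$.

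It remains to bound the probability that $x\in O$, $|x-x'|\le Mr$ and $|b(x)^\top(x-x')|\le\delta r$. Given the particles, the law of $(x,x')$ is at most $2^\ell(\eta_{t-1}^N)^{\otimes2}$. Cover the state space by cubes of side $\delta r$. For large $m$ and each cube containing $x$, the admissible points $x'$ lie in a slab covered by $C(M/\delta)^{d-1}$ cubes. By Lemma C.1(i) and the Cauchy–Schwarz inequality, the probability is at most

$$C2^\ell(\delta r)^{-d}(M/\delta)^{d-1}\{(\delta r)^{2d}+(\delta r)^d/N\}=CM^{d-1}(\delta+\delta^{1-d}2^{-P}).$$

Choose $M$ large and then $\delta$ small. For all large $P$, the event $|b(x)^\top(x-x')|>\delta r$ then has probability at least $\eta_{t-1}(O)/2$ in the limit. Finally, $N^{2/d}r^2=2^{2P/d}$. ∎

## C Auxiliary lemmas and proofs

Let $\mathcal N_t(A)$ be the number of particles in $A$ at time $t$. Put $p_t^N(y)=\int K_t(x,y)\eta_{t-1}^N(dx)$ and $p_0^N=p_0$.

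**Lemma C.1.** *Assume (C1) and (C2), and fix $t$.*

*(i) For every Borel set $A$, we have $c\mathcal N_t(A)\le N\eta_t^N(A)\le C\mathcal N_t(A)$. Given the past, $\mathcal N_t(A)$ has mean $N\int_Ap_t^N\in[cN|A|,CN|A|]$ and variance at most $CN|A|$. In particular, $\mathbb E\eta_t^N(A)^2\le C(|A|^2+|A|/N)$.*

*(ii) The following hold in probability: $\sup|p_t^N-p_t|\to0$, $N^{-1}\sum_nG_t(x_t^n)\to\int G_tp_t$, $\gamma_t^N(1)\to\gamma_t(1)$, and $\eta_t^N\to\eta_t$ weakly.*

*(iii) For every $l$, we have $\sum_I\{\operatorname{diam}q_t^N(I)\}^d\le C$, where the sum is over cells of level $l$. The largest of these diameters tends to zero in probability as $l,m\to\infty$.*

*Proof.* Part (i) follows from the bounds on $G_t$ and $K_t$, and from (2.3) applied to an indicator function.

For (ii), let $\phi$ be bounded and continuous. Then $N^{-1}\sum_n\phi(x_t^n)$ has conditional mean $\int\phi p_t^N$ and conditional variance $O(1/N)$. Since $K_t$ is uniformly continuous, weak convergence of $\eta_{t-1}^N$ implies uniform convergence of $p_t^N$. Induction on $t$ proves (ii).

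For (iii), recall that $q_t^N$ is $H$ composed with a monotone function. The images of the cells under that function span intervals with disjoint interiors. The Hölder bound on $H$ then gives the first claim. Each interior has mass at most $2^{-l}$ under the image of $\eta_t^N$ by $h$. By (i), with probability tending to one, all dyadic intervals of any fixed length have mass bounded below. This gives the second claim. ∎

**Lemma C.2.** *For $d=1$ and bounded $f$,*

$$\mathbb E\Big(Q_tf-\int f\Big)^4\le C\big(N^{-2}\|f\|^4+N^{-3}\|f\|_4^4\big).$$

*Proof.* We use Burkholder's inequality: for a Hilbert-space-valued martingale, the $L^4$ norms of the martingale and of its square function are comparable (Burkholder, 1988).

Split each term $Q_t\Delta_kf$ in (2.3) according to the first $(k_0-1)_+$ digits of coordinate 0 and the first $(k_1-1)_+$ digits of coordinate 1. Each piece involves at most two points, because $|k|>m$. Order the words by length. Given the bits of either coordinate, the pieces are martingale differences in the words of the other, with an initial term for level zero.

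Apply Burkholder's inequality once in each coordinate. This gives

$$\mathbb E\Big(Q_tf-\int f\Big)^4\le CN^{-2}\,\mathbb E\{Q_t(S^2)\}^2,\qquad S^2=\sum_k(\Delta_kf)^2 .$$

By (2.3), $\mathbb E\{Q_t(S^2)\}^2\le\|f\|^4+CN^{-1}\|S\|_4^4$. The reverse direction of Burkholder's inequality, again used once in each coordinate, gives $\|S\|_4\le C\|f\|_4$. ∎

**Lemma C.3 (Loh, 2003; the case of dimension and base 2).** *Let $f\in C^\infty([0,1]^2)$ with $\partial_u\partial_vf\not\equiv0$. Let $Qf$ be its average over a $(0,m,2)$-net in base 2 under nested uniform scrambling. Then $(Qf-\int f)/(\operatorname{Var}Qf)^{1/2}$ converges in law to $N(0,1)$ as $m\to\infty$.*

**Lemma C.4 (Kallenberg, 1973).** *Point processes $\Pi_N$ on $\mathbb R$ converge in law to a Poisson process of intensity $\lambda$ if $\mathbb E\Pi_N(W)\to\lambda|W|$ and $\mathbb P\{\Pi_N(W)=0\}\to e^{-\lambda|W|}$ for every finite union $W$ of bounded intervals.*

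## References

Bakirov, N. K. and Székely, G. J. (2006). Student's t-test for Gaussian scale mixtures. *J. Math. Sci.* 139.

Basu, K. and Mukherjee, R. (2017). Asymptotic normality of scrambled geometric net quadrature. *Ann. Statist.* 45.

Burkholder, D. L. (1988). Sharp inequalities for martingales and stochastic integrals. *Astérisque* 157–158.

Chopin, N. (2004). Central limit theorem for sequential Monte Carlo methods and its application to Bayesian inference. *Ann. Statist.* 32.

Del Moral, P. (2004). *Feynman–Kac Formulae*. Springer.

Del Moral, P. and Guionnet, A. (1999). Central limit theorem for nonlinear filtering and interacting particle systems. *Ann. Appl. Probab.* 9.

Du, J., Dick, J., Pan, Z. and Zhu, H. (2026). Fixed-horizon error rates for Array-RQMC Metropolis–Hastings. arXiv:2610.36431.

Flenghi, R. and Jourdain, B. (2023). Central limit theorem for the stratified resampling mechanism. arXiv preprint.

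Gerber, M. and Chopin, N. (2015). Sequential quasi Monte Carlo. *J. R. Stat. Soc. B* 77.

Gerber, M., Chopin, N. and Whiteley, N. (2019). Negative association, ordering and convergence of resampling methods. *Ann. Statist.* 47.

Han, F. and Qian, T. (2018). On inference validity of weighted U-statistics under data heterogeneity. arXiv preprint.

He, Z. and Owen, A. B. (2016). Extensible grids: uniform sampling on a space filling curve. *J. R. Stat. Soc. B* 78.

He, Z. and Zhu, L. (2019). Asymptotic normality of extensible grid sampling. *Stat. Comput.* 29.

Kallenberg, O. (1973). Characterization and convergence of random measures and point processes. *Z. Wahrsch. Verw. Gebiete* 27.

L'Ecuyer, P., Lécot, C. and Tuffin, B. (2008). A randomized quasi-Monte Carlo simulation method for Markov chains. *Oper. Res.* 56.

Li, Y., Wang, W., Deng, K. and Liu, J. S. (2022). Stratification and optimal resampling for sequential Monte Carlo. *Biometrika* 109.

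Loh, W.-L. (2003). On the asymptotic distribution of scrambled net quadrature. *Ann. Statist.* 31.

Owen, A. B. (1997). Monte Carlo variance of scrambled net quadrature. *SIAM J. Numer. Anal.* 34.

Owen, A. B. (1998). Scrambling Sobol' and Niederreiter–Xing points. *J. Complexity* 14.

Owen, A. B. (2025). Error estimation for quasi-Monte Carlo. arXiv:2501.00150.
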